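\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{question}[theorem]{Question}

\newcommand{\p}{\partial}
\newcommand{\db}{\overline{\partial}}
\newcommand{\w}{\wedge}
\newcommand{\om}{\omega}
\newcommand{\ve}{\varepsilon}
\newcommand{\ii}{\sqrt{-1}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\mc}{\mathcal}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}

\begin{document}

\title[Global instability of $p$-K\"ahler structures]{Global instability of $p$-K\"ahler classes and $p$-K\"ahler structures in algebraic families}
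\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
On manifolds with the $\p\db$-lemma, $p$-K\"ahler structures are locally stable. We show that global stability, in the sense of Demailly--P\u{a}un, fails for them even in algebraic families. For all $2\le p\le n-2$ we construct a smooth family of projective $n$-folds and a constant algebraic class which contains a $p$-K\"ahler form over one open set of parameters and no positive current over another. For all $3\le p\le n-4$ we construct a smooth family of Moishezon $n$-folds which are $p$-K\"ahler over one open set and not $p$-K\"ahler over another. It follows that being $p$-K\"ahler is not invariant under Galois conjugation.
\end{abstract}

\subjclass[2020]{Primary 32G05; Secondary 32J27, 32U40, 14C25, 53C55}
\keywords{Deformations of complex structures, $p$-K\"ahler manifolds, Moishezon manifolds, positive currents}

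\maketitle
\tableofcontents

\section{Introduction}

A stability theorem for a special structure on complex manifolds may be local or global. The local problem asks whether the structure passes from one fiber of a family to the nearby fibers, and the global one whether it passes to almost all fibers. This paper treats the global problem for $p$-K\"ahler structures. A real $(p,p)$-form is \emph{transverse} if it restricts to a positive volume form on each complex $p$-plane of the tangent bundle. Following Alessandrini--Andreatta \cite{AA}, a $d$-closed transverse $(p,p)$-form is called a \emph{$p$-K\"ahler form}; we then speak of $p$-K\"ahler classes and $p$-K\"ahler manifolds. In dimension $n$, the cases $p=1$ and $p=n-1$ give the K\"ahler and the balanced manifolds.

Local stability holds for $p=1$ by Kodaira--Spencer \cite{KS}. For $p>1$ it fails in general \cite{AB90}, but Rao--Wan--Zhao proved that a cohomological hypothesis restores it.

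\begin{theorem}[{\cite[Theorem 4.9]{RWZ}}]\label{local}
If a compact $p$-K\"ahler manifold satisfies the $\p\db$-lemma, then all its small deformations are $p$-K\"ahler.
\end{theorem}

See \cite{RWZ19,RZ} for weaker hypotheses and \cite{Be} for related structures. The paper \cite{RWZ} ends by recalling the global problem for $p=1$.

\begin{conjecture}[{Demailly--P\u{a}un \cite[Conjecture 5.1]{DP}}]\label{DPconj}
Consider a family of compact complex manifolds over an irreducible base, with at least one K\"ahler fiber. Outside a countable union of proper analytic subsets of the base, all fibers are K\"ahler, and parallel transport identifies their K\"ahler cones.
\end{conjecture}

Much is known in the two extreme degrees. When all fibers are K\"ahler, the statement about cones holds locally on the base, for the $(1,1)$-part of the Gauss--Manin connection \cite[Theorem 0.9]{DP}. When all fibers are in Fujiki's class $\mc C$ and one is K\"ahler, Liu--Shen \cite[Theorems 2 and 7]{LS} show that the K\"ahler locus is dense, and that its complement is analytic if $h^{2,0}=0$. For $p=n-1$, every manifold in class $\mc C$ is balanced \cite{AB93}. In view of Theorem \ref{local}, one might expect global stability for every $p$, at least for Moishezon manifolds. Our first theorem shows that this is false.

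\begin{theorem}\label{main-structure}
Let $3\le p\le n-4$. There is a smooth proper morphism $\mc X\to B$ of algebraic varieties over $\Q(\ii)$, where $B$ is a Zariski open subset of the affine line containing $0$ and $1$, such that:
\begin{enumerate}
\item every fiber $X_\tau$ is a rational Moishezon manifold of dimension $n$;
\item $X_\tau$ is $p$-K\"ahler for all $\tau$ in a disc around $0$;
\item $X_\tau$ is not $p$-K\"ahler for any $\tau$ in a disc around $1$.
\end{enumerate}
\end{theorem}

All these fibers satisfy the $\p\db$-lemma \cite{DGMS}, so their Bott--Chern numbers are constant. Thus Theorem \ref{local} applies throughout the family, and yet the nonempty open set that it provides is not dense.

The second half of Conjecture \ref{DPconj} has no analogue in any intermediate degree, even for projective families. Call a form \emph{strictly strongly positive} if it lies at each point in the interior of the strongly positive cone. Such forms are transverse.

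\begin{theorem}\label{main-class}
Let $2\le p\le n-2$. Over the same curve $B$ there is a smooth projective family of rational $n$-folds $M_\tau$, defined over $\Q(\ii)$, with classes
$$\fa\in H^{2p}(M_\tau,\Q),\qquad \fb\in H^{2n-2p}(M_\tau,\Q)$$
given by fixed polynomials in divisor classes of the total space, such that:
\begin{enumerate}
\item $\fa\cdot\fb<0$;
\item $\fb$ contains a closed strictly strongly positive form for $\tau$ in a disc around $0$;
\item $\fa$ contains a closed strictly strongly positive form for $\tau$ in a disc around $1$.
\end{enumerate}
In particular, $\fa$ is a $p$-K\"ahler class near $\tau=1$ and contains no closed positive current near $\tau=0$.
\end{theorem}

The class $\fa$ is flat and of type $(p,p)$ everywhere. So neither the $p$-K\"ahler cone nor the cone of classes of closed positive currents is constant outside a countable set, whichever of the usual notions of positivity is used. The range of $p$ in Theorem \ref{main-class} is optimal: if $\fa$ or $\fb$ were a divisor class, it would be ample on a Zariski open set, and $\fa\cdot\fb$ would be positive.

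A Moishezon manifold is K\"ahler exactly when it is projective \cite{Mo}, and positivity of a divisor class is decided by the Nakai--Moishezon criterion. No algebraic characterization of this kind exists in the degrees considered here.

\begin{corollary}\label{galois}
For $3\le p\le n-4$ there are two Galois conjugate smooth complete $n$-folds over a number field, exactly one of which is $p$-K\"ahler. For $2\le p\le n-2$ there is a smooth projective $n$-fold over a number field with an algebraic $p$-K\"ahler class, one of whose conjugates contains no closed positive current.
\end{corollary}

Other differences between divisors and cycles of higher codimension are known. Debarre--Ein--Lazarsfeld--Voisin \cite{DELV} found nef classes with negative product, and Babaee--Huh \cite{BH} found a strongly positive closed current with rational class that is not a limit of effective cycles. The new feature here is that positivity of one algebraic class changes between two open subsets of a family.

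Let us outline the proofs. In Section \ref{sec-class} we blow up $\PP^2\times\PP^1\times\PP^1$ along two groups of lines. The result is the fiber product over $\PP^2$ of two threefolds, each a blow-up of $\PP^2\times\PP^1$ at points. Write $\om_1,\om_2$ for the Fubini--Study forms of the two factors $\PP^1$. If the groups lie over two widely separated balls in $\PP^2$, the threefolds carry K\"ahler forms $\kappa_1,\kappa_2$ which are products outside these balls, and
\begin{equation}\label{intro-theta}
\kappa_1\w\om_2+\kappa_2\w\om_1-m\,\om_1\w\om_2
\end{equation}
is strongly positive, where $m$ is the coefficient of $\om_i$ in $\kappa_i$. Indeed, at each point one of the first two terms absorbs the third. For other positions of the lines, a degeneration argument shows that the class of \eqref{intro-theta} contains no positive current. This gives Theorem \ref{main-class}.

In Section \ref{sec-structure} we turn the positivity of this class into an obstruction to all $p$-K\"ahler forms on another manifold. For a special position of the lines the class is that of a smooth surface, and two opposite small resolutions, in the spirit of Atiyah \cite{At} and Hironaka \cite{Hi}, make this surface cancel the form \eqref{intro-theta} in homology. This step costs dimensions, and Theorem \ref{main-structure} leaves open the cases $p=2$, $n-3$ and $n-2$.

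\medskip
\noindent\textbf{Notation.} We put $dd^c=\frac{\ii}{2\pi}\p\db$. Fubini--Study forms are normalized to represent the hyperplane class. Pull-backs are often omitted, and a closed form or a divisor may share its symbol with its cohomology class. Unless called Zariski open, open sets are open in the classical topology.

\section{Instability of \texorpdfstring{$p$}{p}-K\"ahler classes}\label{sec-class}

This section proves Theorem \ref{main-class}. The essential case is $n=4$, $p=2$.

\subsection{Positive forms and currents}

Our reference is \cite[Chapter III, \S1]{De}. A $(p,p)$-form is \emph{strongly positive} if at each point it is a sum of products of $p$ semipositive $(1,1)$-forms. The $p$-th power of a Hermitian metric is strictly strongly positive. At any point, the product of a transverse form with a nonzero strongly positive form of complementary degree is a positive volume form.

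A current of bidimension $(p,p)$ is \emph{positive} if it is nonnegative on strongly positive test forms. This is the weakest of the usual notions. Such a current has measure coefficients. If $T$ is positive of bidimension $(2,2)$ and $0\le\alpha_j\le\alpha_j'$ are $(1,1)$-forms, then
\begin{equation}\label{monotone}
0\le T\w\alpha_1\w\alpha_2\le T\w\alpha_1'\w\alpha_2'
\end{equation}
as measures.

We need three standard facts, whose short proofs we include.

\begin{lemma}\label{open}
Let $\mc Y\to S$ be a proper holomorphic submersion with K\"ahler fibers $Y_t$, and let $\eta$ be a closed real $(p,p)$-form on $\mc Y$. Suppose that the class of $\eta|_{Y_{t_0}}$ contains a strictly strongly positive form. Then there is a smooth real $(p-1,p-1)$-form $\psi$ on $\mc Y$ such that $\eta+dd^c\psi$ is strictly strongly positive on $Y_t$ for all $t$ near $t_0$.
\end{lemma}

\begin{proof}
The $\p\db$-lemma gives $\psi$ on $Y_{t_0}$. Any smooth real extension of the same type works, because $Y_{t_0}$ is compact.
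\end{proof}

The next lemma is an instance of the duality method of Sullivan \cite{Su} and Harvey--Lawson \cite{HL}.

\begin{lemma}\label{dual}
Let $Y$ be a compact K\"ahler fourfold and $a\in H^4(Y,\R)$. Suppose that $a\cdot[\Omega]\ge0$ for every closed strictly strongly positive $(2,2)$-form $\Omega$. Then there is a positive $dd^c$-closed current $T$ of bidimension $(2,2)$ with $T(\eta)=a\cdot[\eta]$ for every closed real $(2,2)$-form $\eta$.
\end{lemma}

\begin{proof}
Let $\kappa$ be a K\"ahler form. Adding $\ve\kappa^2$ and letting $\ve\to0$, we see that the functional $\eta\mapsto a\cdot[\eta]$ is nonnegative on closed strongly positive forms. Every real $(2,2)$-form becomes strongly positive after adding a large multiple of the closed form $\kappa^2$. By M.~Riesz's extension theorem, the functional extends to a functional $T$ on all real $(2,2)$-forms which is nonnegative on the strongly positive ones. Such a functional is continuous in the sup norm. It vanishes on $dd^c$-exact forms, as these are closed with class zero.
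\end{proof}

The third fact is a simple case of the support theorems for $dd^c$-closed currents; compare \cite{Ba}.

\begin{lemma}\label{tangent}
Let $T$ be a positive $dd^c$-closed current of bidimension $(2,2)$, let $u$ be a holomorphic function and $\alpha$ a semipositive $(1,1)$-form. Then the measure $T\w\ii\,du\w d\bar u\w\alpha$ gives no mass to $\{u=0\}$.
\end{lemma}

\begin{proof}
The statement is local, so by \eqref{monotone} we may assume that $\alpha$ is a K\"ahler form. The functions $v_\ve=\ve\log(1+|u|^2/\ve)$ tend to $0$ locally in $C^1$ as $\ve\to0$, and
$$\ii\,\p\db v_\ve=\frac{\ve^2}{(\ve+|u|^2)^2}\,\ii\,du\w d\bar u .$$
For a test function $\chi\ge0$ we have $T(dd^c(\chi v_\ve)\w\alpha)=0$. Since $T$ has measure coefficients, $T(\chi\,dd^cv_\ve\w\alpha)\to0$. The factor $\ve^2/(\ve+|u|^2)^2$ is nonnegative and equals $1$ on $\{u=0\}$, which proves the lemma.
\end{proof}

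\subsection{A family of fourfolds}

Let $(x_0:x_1:x_2)$ be homogeneous coordinates on $\PP^2$, and let $z=(z_1,z_2)=(x_1/x_0,x_2/x_0)$ be the coordinates on $\C^2=\{x_0\ne0\}$. Put
$$W=\PP^2\times\PP^1\times\PP^1,$$
with affine coordinates $w_1,w_2$ on the last two factors. Denote the three Fubini--Study forms by $h,\om_1,\om_2$. On a single product $\PP^2\times\PP^1$ we write $w$ and $\om$.

Let $\mc C_N\subset(\C^2\times\C)^{2N}$ be the Zariski open set of configurations
$$t=(s_{ij},w_{ij}),\qquad i=1,2,\quad j=1,\dots,N,$$
such that for each $i$ the $N$ points $(s_{ij},w_{ij})$ are distinct, and $s_{1j}\ne s_{2l}$ for all $j,l$. Let $G_i$ be the blow-up of $\PP^2\times\PP^1$ at the $i$-th group of points, and set
$$Y_t=G_1\times_{\PP^2}G_2 .$$
This is the blow-up of $W$ along the $2N$ disjoint lines
$$\{s_{1j}\}\times\{w_{1j}\}\times\PP^1,\qquad \{s_{2j}\}\times\PP^1\times\{w_{2j}\}.$$
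The $Y_t$ form a smooth projective family over $\mc C_N$. Write $E_{ij}$ for the exceptional divisors and $E_i=\sum_jE_{ij}$. By the blow-up formula, the ring $H^*(Y_t,\Q)$ is generated by $h,\om_1,\om_2$ and the $E_{ij}$. These classes come from the total space, and we use them to identify the cohomology rings of all $Y_t$. Distinct exceptional divisors are disjoint, and
$$E_{ij}h=E_{ij}\om_i=0,\qquad h^2\om_1\om_2=E_{1j}^3\om_2=E_{2j}^3\om_1=1 .$$

For $c\in\R$ consider the class
\begin{equation}\label{class-a}
a(c)=c\,\om_1\om_2+(2h-E_1)\,\om_2+(2h-E_2)\,\om_1\in H^4(Y_t,\R).
\end{equation}
Its products with a spanning set of $H^4(Y_t,\R)$ are
\begin{equation}\label{numbers}
\begin{gathered}
a(c)\,h^2=c,\qquad a(c)\,h\om_i=2,\qquad a(c)\,\om_1\om_2=0,\\
a(c)\,E_{ij}^2=-1,\qquad a(c)\,E_{1j}\om_2=a(c)\,E_{2j}\om_1=0 .
\end{gathered}
\end{equation}

Our configurations come from the following lemma. It is a dimension count, carried out in Appendix \ref{app}.

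\begin{lemma}\label{net}
Let $k\ge1$. A general triple of sections of $\mc O(2,k)$ on $\PP^2\times\PP^1$ has as its common zero scheme $12k$ reduced points of $\C^2\times\C$. Let $G$ be the blow-up at these points and $E$ the sum of the exceptional divisors. The triple defines a morphism $\varphi:G\to\PP^2$ with $\varphi^*h=2h+k\om-E$ in cohomology, and the class $2h+(k+1)\om-E$ is ample.
\end{lemma}

\subsection{Construction of positive forms}

\begin{proposition}\label{positive}
For every $k\ge1$ there is a nonempty open set $U_+\subset\mc C_{12k}$ such that, for $t\in U_+$, the class $a(k+1)$ contains a smooth closed strongly positive form on $Y_t$.
\end{proposition}

\begin{proof}
Put $m=k+1$. For a tuple $\xi$ of $12k$ distinct points of $\C^2\times\C$, let $G_\xi$ be the blow-up of $\PP^2\times\PP^1$ at $\xi$. By Lemma \ref{net} there are $\xi_0$ and $\delta>0$ such that $(2-\delta)h+m\om-E$ is a K\"ahler class on $G_{\xi_0}$.

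On the total space of the family $G_\xi$, give $\mc O(E)$ a Hermitian metric, with Chern form $\theta_E$ and canonical section $\sigma_E$. By Lemma \ref{open} there is a smooth function $\psi$ such that
$$(2-\delta)h+m\om-\theta_E+dd^c\psi$$
is a K\"ahler form on $G_\xi$ for all $\xi$ in a neighborhood $O$ of $\xi_0$. Outside $E$ this form equals $(2-\delta)h+m\om+dd^c\phi_\xi$, where $\phi_\xi=\psi+\log\|\sigma_E\|^2$. After shrinking $O$, there are constants $r,C$ such that, for all $\xi\in O$, the points of $\xi$ lie in $\{|z|<r\}$ and $|\phi_\xi|\le C$ on $\{|z|\ge r\}$.

Let $\rho=\log(1+|z|^2)$, so that $dd^c\rho=h$ on $\C^2$. Choose $C'$, and then $R>r+1$, so that
$$\delta\rho-C'<-C-1\ \text{ for }|z|\le r+1,\qquad \delta\rho-C'>C+1\ \text{ for }|z|\ge R .$$
Let $\widetilde\max$ be a regularized maximum which agrees with $\max$ when its arguments differ by at least $1$ \cite[Chapter I, \S5.E]{De}. Define $\tilde\phi_\xi$ to be $\phi_\xi$ on $\{|z|\le r\}$ and $\widetilde\max(\phi_\xi,\delta\rho-C')$ on $\{r\le|z|<\infty\}$. Both arguments are plurisubharmonic with respect to $(2-\delta)h+m\om$. Therefore
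$$\kappa_\xi=(2-\delta)h+m\om+dd^c\tilde\phi_\xi$$
is semipositive. It is the original K\"ahler form near $E$, and
\begin{equation}\label{product}
\kappa_\xi=2h+m\om\qquad\text{for }|z|>R .
\end{equation}
So $\kappa_\xi$ extends to a smooth closed semipositive form on $G_\xi$. Its class is $2h+m\om-E$, because
$$\kappa_\xi=2h+m\om-\theta_E+dd^c\big(\tilde\phi_\xi-\delta\rho-\log\|\sigma_E\|^2\big)$$
and the function in parentheses is smooth on all of $G_\xi$.

Let $g$ be the automorphism of $\PP^2$ extending the translation $z\mapsto z+(3R,0)$. The closed balls $K_1=\{|z|\le R\}$ and $K_2=g(K_1)$ are disjoint. Hence
$$U_+=\{(\xi_1,g\xi_2):\xi_1,\xi_2\in O\}$$
is an open subset of $\mc C_{12k}$. For $t=(\xi_1,g\xi_2)$, let $\kappa_1$ and $\kappa_2$ be the pull-backs to $Y_t$ of the forms $\kappa_{\xi_1}$ on $G_1$ and $g_*\kappa_{\xi_2}$ on $G_2$. The closed form
$$\Theta=\kappa_1\w\om_2+\kappa_2\w\om_1-m\,\om_1\w\om_2$$
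has class $a(m)$. By \eqref{product},
$$\Theta=\begin{cases}
\kappa_1\w\om_2+2\,g_*h\w\om_1&\text{over }\PP^2\setminus K_2,\\
\kappa_2\w\om_1+2\,h\w\om_2&\text{over }\PP^2\setminus K_1 .
\end{cases}$$
Both expressions are strongly positive, and the two open sets cover $\PP^2$.
\end{proof}

\subsection{Obstruction to positivity}

We now find configurations with the opposite behavior, first for $N=12$.

\begin{proposition}\label{negative12}
There are $t\in\mc C_{12}$ and a closed strictly strongly positive $(2,2)$-form $\Omega$ on $Y_t$ with $a(1)\cdot[\Omega]<0$.
\end{proposition}

\begin{proof}
For $i=1,2$, let $f_i=x_i-w_ix_0$, viewed as a section of $\mc O(1,1)$ on the product of $\PP^2$ with the $i$-th factor $\PP^1$. The triple
\begin{equation}\label{degenerate}
(f_ix_0,\ f_ix_1,\ f_ix_2)
\end{equation}
of sections of $\mc O(2,1)$ has no common zero on $\{f_i\ne0\}$, and the map that it defines there is the projection to $\PP^2$. Choose a sequence of triples as in Lemma \ref{net}, indexed by $\nu$ and converging to \eqref{degenerate}. After moving the triples for $i=2$ by general translations of $\C^2$ tending to the identity, the common zeros form configurations $t_\nu\in\mc C_{12}$. We obtain morphisms
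$$\varphi_{1,\nu},\ \varphi_{2,\nu}:Y_{t_\nu}\longrightarrow\PP^2 .$$
By \eqref{numbers},
\begin{equation}\label{orthogonal}
a(1)\cdot\varphi_{i,\nu}^*h^2=a(1)\cdot(2h+\om_i-E_i)^2=4+8-12=0 .
\end{equation}

Suppose that the proposition is false. Lemma \ref{dual} then gives positive $dd^c$-closed currents $T_\nu$ on $Y_{t_\nu}$ which act on closed forms as $a(1)$ does. Let $R_\nu$ be their direct images on $W$. By \eqref{numbers}, each $R_\nu$ has mass $9$ with respect to $(h+\om_1+\om_2)^2$. A subsequence converges weakly to a positive $dd^c$-closed current $R$. Again by \eqref{numbers},
\begin{equation}\label{limit}
\mu:=R\w h^2\ \text{ is a probability measure},\qquad R\w\om_1\w\om_2=0 .
\end{equation}

The positive measure $T_\nu\w\varphi_{i,\nu}^*h^2$ vanishes by \eqref{orthogonal}. Let $U$ be a relatively compact open subset of $\{f_i\ne0\}\subset W$. For large $\nu$, the rational map from $W$ to $\PP^2$ induced by $\varphi_{i,\nu}$ is holomorphic on $U$, and the projection formula gives $R_\nu\w\varphi_{i,\nu}^*h^2=0$ on $U$. Moreover $\varphi_{i,\nu}^*h^2\to h^2$ uniformly on $U$. Thus $\mu(U)=0$. It follows that $\mu$ is carried by
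$$\Gamma=\{f_1=f_2=0\}.$$

Near a point of $\{x_0=0\}$, choose local coordinates $u,u'$ on $\PP^2$ such that $u$ defines this line. The form $h^2$ is a smooth positive multiple of $\ii\,du\w d\bar u\w\ii\,du'\w d\bar u'$. So $\mu(\{x_0=0\})=0$ by Lemma \ref{tangent}.

The rest of $\Gamma$ is the plane $\{u_1=u_2=0\}\subset\C^4$, where $u_i=z_i-w_i$. Since $w_1,w_2,u_1,u_2$ are coordinates on $\C^4$, the form
$$\beta=\om_1+\om_2+\ii\,du_1\w d\bar u_1+\ii\,du_2\w d\bar u_2$$
is positive definite. By \eqref{monotone}, $\mu$ is locally bounded by a multiple of $R\w\beta^2$. Expand $\beta^2$. By Lemma \ref{tangent}, the terms containing some $du_i\w d\bar u_i$ give no mass to the plane. The only other term is $2R\w\om_1\w\om_2$, which is zero. Hence $\mu(\Gamma)=0$, contradicting \eqref{limit}.
\end{proof}

A ramified covering brings this obstruction to the classes of Proposition \ref{positive}.

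\begin{proposition}\label{negative}
For every sufficiently large $k$ there are a nonempty open set $U_-\subset\mc C_{12k}$ and a rational class $b$ of degree four with $a(k+1)\cdot b<0$, such that $b$ contains a closed strictly strongly positive form on $Y_t$ for every $t\in U_-$.
\end{proposition}

\begin{proof}
Take $t$ and $\Omega$ from Proposition \ref{negative12}. For large $k$ we have $a(1+1/k)\cdot[\Omega]<0$. Choose $e\in\C$ different from all $w_{ij}$, and apply the map $w\mapsto w^k+e$ to both factors $\PP^1$ of $W$. This map of $\PP^1$ is unramified over each $w_{ij}$, so the inverse image of each of the $24$ lines is a reduced union of $k$ lines. These lines correspond to a configuration $t'\in\mc C_{12k}$, and we get a morphism $f:Y_{t'}\to Y_t$ of degree $k^2$. In cohomology, $f^*h=h$, $f^*\om_i=k\om_i$ and $f^*E_i=E_i$. Therefore
$$f^*a(1+1/k)=k\,a(k+1),\qquad\text{and so}\qquad a(k+1)\cdot[f^*\Omega]<0 .$$
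The form $f^*\Omega$ is strongly positive. Adding a small multiple of the square of a K\"ahler form makes it strictly strongly positive and preserves the inequality. The classes containing such forms make up an open subset of $H^{2,2}(Y_{t'},\R)=H^4(Y_{t'},\R)$. So there is a rational one, $b$, with $a(k+1)\cdot b<0$. As $b$ is a polynomial in divisor classes of the total space, Lemma \ref{open} provides $U_-$.
\end{proof}

\subsection{Proof of Theorem \ref{main-class}}\label{base}

For the rest of the paper, fix $k$, $b$ and $U_-$ as in Proposition \ref{negative}, and $U_+$ as in Proposition \ref{positive}. Put
$$N=12k,\qquad a=a(k+1).$$
We choose the curve $B$ so that it also serves in Section \ref{sec-structure}. Let $o_1=(0,0)$ and $o_2=(1,0)$ in $\C^2$. Let $\mc T\subset\mc C_N$ be the nonempty Zariski open set on which:
\begin{enumerate}
\item[(T1)] for each $i$, the numbers $w_{i1},\dots,w_{iN}$ are distinct;
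\item[(T2)] $s_{1j}-s_{2l}$ and $o_1-o_2$ are linearly independent for all $j,l$;
\item[(T3)] $s_{1j}-o_1$ and $s_{2l}-o_2$ are linearly independent for all $j,l$.
\end{enumerate}
Pick points $t_\pm\in U_\pm\cap\mc T$ with coordinates in $\Q(\ii)$, and set
$$t(\tau)=(1-\tau)t_-+\tau t_+,\qquad B=\{\tau\in\C:t(\tau)\in\mc T\}.$$
Then $t(\tau)\in U_-$ for $\tau$ near $0$, and $t(\tau)\in U_+$ for $\tau$ near $1$.

Given $2\le p\le n-2$, let
$$M_\tau=Y_{t(\tau)}\times\PP^{p-2}\times\PP^{n-p-2},$$
and let $h',h''$ be the Fubini--Study forms of the last two factors. For a large integer $C$, the class $\kappa=C(h+\om_1+\om_2)-E_1-E_2+h'+h''$ is ample on $M_0$ and $M_1$, hence on the nearby fibers. For a small rational $\ve>0$ put
$$\fa=a\,(h')^{p-2}+\ve\kappa^p,\qquad \fb=b\,(h'')^{n-p-2}+\ve\kappa^{n-p}.$$
Then $\fa\cdot\fb=a\cdot b+O(\ve)<0$. By Propositions \ref{negative} and \ref{positive}, the class $\fb$ near $\tau=0$, and the class $\fa$ near $\tau=1$, are each represented by a strongly positive form plus a positive multiple of a power of a K\"ahler form. Such a sum is strictly strongly positive. Finally, a closed positive current in the class $\fa$ for $\tau$ near $0$ would give $\fa\cdot\fb\ge0$. \qed

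\section{Instability of \texorpdfstring{$p$}{p}-K\"ahler structures}\label{sec-structure}

This section proves Theorem \ref{main-structure}. We first describe a class of Moishezon manifolds for which the $p$-K\"ahler property reduces to a question about $(p-1)$-K\"ahler classes on projective manifolds. We then apply this to the fourfolds $Y_t$.

\subsection{A criterion for small resolutions}\label{small}

Let $V$ be a connected projective manifold of dimension $n-2$, and let $Z_+,Z_-\subset V$ be disjoint smooth hypersurfaces. Put $L=\mc O(Z_++Z_-)$, with canonical section $\sigma$. Let $\mathbf P\to V$ be the bundle of lines in $\mc O\oplus L^{\oplus3}$, with fiber coordinates $(y_0:y_1:y_2:y_3)$. Set $y_4=y_3-\sigma y_0$ and
$$Q=\{y_1y_2=y_3y_4\}\subset\mathbf P .$$
The fibers of $Q\to V$ are smooth quadric surfaces where $\sigma\ne0$, and quadric cones where $\sigma=0$. The vertices of these cones form the singular locus $\{y_1=y_2=y_3=y_4=0\}$ of $Q$. Consider the Weil divisors
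$$D=\{y_1=y_3=0\},\qquad D'=\{y_1=y_4=0\}.$$
Blow up $D$ over $V\setminus Z_-$, and blow up $D'$ over $V\setminus Z_+$. Neither operation changes the smooth locus of $Q$. So the two blow-ups glue to a complete algebraic variety
$$\pi:X=X(V,Z_+,Z_-)\longrightarrow V .$$

Near a vertex, set $y_0=1$, trivialize $L$, and complete $\sigma$ to local coordinates $(\sigma,v)$ on $V$. Then $(y_1,y_2,y_3,y_4,v)$ are coordinates on $\mathbf P$. Over $Z_+$, the blow-up has a chart with coordinates $(y_1,y_4,\lambda,v)$, in which
\begin{equation}\label{chart}
y_3=\lambda y_1,\qquad y_2=\lambda y_4,\qquad \sigma=\lambda y_1-y_4,
\end{equation}
and a similar chart with coordinates $(y_2,y_3,\lambda^{-1},v)$. Over $Z_-$ the roles of $y_3$ and $y_4$ are exchanged. From these charts we read off the following facts.
\begin{enumerate}
\item[(a)] $X$ is smooth of dimension $n$, and $\pi$ is a submersion.
\item[(b)] The exceptional set of $X\to Q$ is $F_+\sqcup F_-$, where $F_\pm\cong Z_\pm\times\PP^1$ has codimension two.
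\item[(c)] The map $X\to\mathbf P$ is an immersion outside $F_\pm$. At $x\in F_\pm$, the kernel of its differential is the tangent line $\ell_x$ to the factor $\PP^1$.
\end{enumerate}

Let $\widetilde D,\widetilde D'$ be the strict transforms of $D,D'$. By construction, $\widetilde D$ has degree $-1$ on the fibers of $F_+\to Z_+$, and $\widetilde D'$ has degree $-1$ on those of $F_-\to Z_-$. The sum $\widetilde D+\widetilde D'$ is the divisor of $y_1$, so it has degree zero on all these curves. Hence $\widetilde D$ has degree $+1$ on the fibers of $F_-$. Choose metrics on $\mc O(-\widetilde D)|_{F_\pm}$ whose curvature has constant sign along these fibers, and extend them to $X$. The resulting Chern form $\delta$ satisfies
\begin{equation}\label{delta}
\pm\,\delta|_{\ell_x}>0\qquad\text{for }x\in F_\pm .
\end{equation}

\begin{proposition}\label{criterion}
Let $2\le p\le n-2$ and $q=p-1$. The Moishezon manifold $X$ is $p$-K\"ahler if and only if there is $\theta\in H^{2q}(V,\R)$ such that $\theta|_{Z_+}$ and $-\theta|_{Z_-}$ are $q$-K\"ahler classes.
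\end{proposition}

\begin{proof}
Let $\Omega$ be a $p$-K\"ahler form on $X$, and let $\xi$ be the pull-back of $c_1(\mc O_{\mathbf P}(1))$. The classes $1,\xi,\delta,\xi^2$ restrict to a basis of the real cohomology of a smooth quadric fiber. Since $\pi$ is a differentiable fiber bundle over a connected base, the Leray--Hirsch theorem gives
$$[\Omega]=\pi^*\theta_0+\xi\,\pi^*\theta_1+\xi^2\,\pi^*\theta_2+\delta\,\pi^*\theta,\qquad\theta\in H^{2q}(V,\R).$$
The class $\xi$ vanishes on $F_\pm$, because $y_0$ has no zero there. So integrating $\Omega$ along the fibers of $F_\pm\to Z_\pm$ gives a closed $(q,q)$-form of class $\pm\theta|_{Z_\pm}$. This form is transverse: its value on a $q$-plane $\Pi$ is an integral of values of $\Omega$ on the $p$-planes $\Pi\oplus\ell_x$.

For the converse we use twice the following remark. If $f\ge0$ and $g$ are continuous functions on a compact space, and $g>0$ on $\{f=0\}$, then $Cf+g>0$ for all large $C$.

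Replacing $\theta$ by its Hodge component of type $(q,q)$ does not change its restrictions to $Z_\pm$. Represent it by a closed real $(q,q)$-form, again called $\theta$. By the $\p\db$-lemma on $Z_\pm$, we may add a $dd^c$-exact form on $V$ and assume that the forms $\pm\theta|_{Z_\pm}$ are transverse.

Let $H$ be the pull-back to $X$ of a K\"ahler form on $\mathbf P$. By (c), $H$ is positive outside $F_\pm$, and is semipositive with kernel $\ell_x$ at $x\in F_\pm$. Fix a Hermitian metric on $L$, and let $\rho$ be a smooth real function on $X$ equal to $\pm\sum_{j=1}^4\|y_j/y_0\|^2$ near $F_\pm$. At $x\in F_\pm$, the form $\pm dd^c\rho$ is semipositive with kernel $T_xF_\pm$. Put
$$\Psi=\pi^*\theta+C\,dd^c\rho\w H^{q-1}.$$
At $x\in F_\pm$, each of $\pi^*\theta$, $dd^c\rho$ and $H$ comes from the quotient $T_xX/\ell_x$, on which $H$ is positive definite. On a $q$-plane of this quotient, $\pm dd^c\rho\w H^{q-1}$ is nonnegative. It vanishes only if the plane lies in $T_xF_\pm/\ell_x=T_{\pi(x)}Z_\pm$, and there $\pm\theta$ is positive. By the remark, we can fix $C$ so that $\pm\Psi$ is transverse on $T_xX/\ell_x$ for all $x\in F_\pm$.

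Now $H^p$ is nonnegative on every $p$-plane $\Pi\subset T_xX$, and vanishes only if $x\in F_\pm$ and $\ell_x\subset\Pi$. On such a plane, $\delta\w\Psi$ is the product of $\delta|_{\ell_x}$ and $\Psi|_{\Pi/\ell_x}$. This is positive by \eqref{delta}. Applying the remark on the Grassmann bundle of $p$-planes, we find that the closed form $C'H^p+\delta\w\Psi$ is transverse for large $C'$.
\end{proof}

\subsection{Construction of the family}

Fix $t\in\mc T$. For $\zeta\in\PP^1$ put
$$s_{ij}(\zeta)=o_i+\zeta^2(s_{ij}-o_i)\in\PP^2 .$$
For finite $\zeta$, condition (T2) gives
$$s_{1j}(\zeta)-s_{2l}(\zeta)=(1-\zeta^2)(o_1-o_2)+\zeta^2(s_{1j}-s_{2l})\ne0,$$
and (T3) gives $s_{1j}(\infty)\ne s_{2l}(\infty)$. Together with (T1), this shows that the $2N$ surfaces
$$\{(s,w_1,w_2,\zeta):s=s_{ij}(\zeta),\ w_i=w_{ij}\}\subset W\times\PP^1$$
are disjoint. They are smooth over the $\zeta$-line. Blowing them up gives a smooth projective family $V'\to\PP^1$ whose fiber at $\zeta=1$ is $Y_t$. The ring $H^*(V',\R)$ is generated by $h,\om_1,\om_2$, the exceptional classes $E_{ij}$ and the class of a fiber.

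Let $Y^0$ be the fiber at $\zeta=0$. There all lines of the $i$-th group lie over $o_i$.

\begin{lemma}\label{surface}
There is a smooth connected surface $\Sigma\subset Y^0$ such that
\begin{enumerate}
\item $\int_\Sigma\theta=a\cdot\theta|_{Y_t}$ for every $\theta\in H^4(V',\R)$;
\item the normal bundle of $\Sigma$ in $V'$ has a trivial line subbundle.
\end{enumerate}
These surfaces form a smooth algebraic family over $\mc T$, defined over $\Q$.
\end{lemma}

\begin{proof}
Choose equations $\gamma_0,\gamma_1$ over $\Q$ of two smooth conics meeting transversally in four points, two of which are $o_1$ and $o_2$. Let
$$\Sigma_0=\{(s,w,w):\gamma_0(s)+w^{k+1}\gamma_1(s)=0\}\subset W .$$
This is a divisor of bidegree $(2,k+1)$ in the product of $\PP^2$ with the diagonal, and so it is connected. It is smooth, because the total space of the pencil is smooth and $w\mapsto w^{k+1}$ is branched only over two smooth members.

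The surface $\Sigma_0$ contains the points $(o_i,w_{ij},w_{ij})$. The ideal of the line $\{s=o_i,\ w_i=w_{ij}\}$ restricts on $\Sigma_0$ to the maximal ideal of this point. Thus the strict transform $\Sigma\subset Y^0$ is the blow-up of $\Sigma_0$ at $2N$ distinct points, and the $E_{ij}$ cut out its exceptional curves. This description also gives the last assertion. On $\Sigma$ we have
$$h^2=k+1,\quad h\om_i=2,\quad \om_1\om_2=0,\quad E_{ij}^2=-1,\quad E_{1j}\om_2=E_{2j}\om_1=0 .$$
These are the numbers \eqref{numbers} for $c=k+1$. The class of a fiber vanishes on both $\Sigma$ and $Y_t$, and (1) follows.

The family $V'\to\PP^1$ is the pull-back of a smooth family under $\zeta\mapsto\zeta^2$. Hence $TV'|_{Y^0}\cong TY^0\oplus\mc O$, which proves (2).
\end{proof}

Now let $3\le p\le n-4$, and put $q=p-1\ge2$ and $r=n-p-4\ge0$. Consider
$$\Sigma'=\Sigma\times\PP^{q-2}\times\{(1:0:\dots:0)\}\ \subset\ V''=V'\times\PP^{q-2}\times\PP^r .$$
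Then $\dim\Sigma'=q$ and $\dim V''=n-2$. Denote the Fubini--Study forms of the last two factors by $h',h''$. Let $\varpi:V\to V''$ be the blow-up along $\Sigma'$, and set
$$Z_+=Y_t\times\PP^{q-2}\times\PP^r,\qquad Z_-=\varpi^{-1}(\Sigma').$$
These smooth hypersurfaces lie over $\zeta=1$ and $\zeta=0$, so they are disjoint. We define
$$X^t=X(V,Z_+,Z_-).$$

The trivial line subbundle of Lemma \ref{surface} determines a section $\widetilde\Sigma\subset Z_-$ of $Z_-\to\Sigma'$ on which $\mc O(Z_-)$ is trivial. We claim that
\begin{equation}\label{homologous}
\int_{\widetilde\Sigma}\theta=\int_{Z_+}\theta\cdot a\cdot(h'')^r\qquad\text{for all }\theta\in H^{2q}(V,\R).
\end{equation}
Indeed, by the blow-up formula $\theta$ is the sum of a class pulled back from $V''$ and a Gysin image $\iota_*\eta$, where $\iota:Z_-\to V$ is the inclusion. For the first summand, \eqref{homologous} follows from Lemma \ref{surface}(1) and the K\"unneth formula. The second restricts to zero on $Z_+$. It also restricts to zero on $\widetilde\Sigma$, since $\iota^*\iota_*\eta=\eta\cdot c_1(\mc O(Z_-))$.

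\begin{proposition}\label{dichotomy}
The manifold $X^t$ is $p$-K\"ahler for $t\in U_-\cap\mc T$, and is not $p$-K\"ahler for $t\in U_+\cap\mc T$.
\end{proposition}

\begin{proof}
Let $t\in U_+\cap\mc T$, and suppose that $X^t$ is $p$-K\"ahler. Take $\theta$ as in Proposition \ref{criterion}. Since $-\theta|_{Z_-}$ is a $q$-K\"ahler class, the left side of \eqref{homologous} is negative. By Proposition \ref{positive}, the nonzero class $a\cdot(h'')^r$ on $Z_+$ contains a strongly positive form. Since $\theta|_{Z_+}$ contains a transverse form, the right side is positive. This is a contradiction.

Let $t\in U_-\cap\mc T$. The class $b$ is a polynomial in $h,\om_1,\om_2,E_{ij}$, and so extends to $V'$. Let $\kappa''$ be a K\"ahler class on $V''$, and put
$$\theta''=b\,(h')^{q-2}+\ve(\kappa'')^q,\qquad\ve>0 .$$
By Proposition \ref{negative}, $\theta''|_{Z_+}$ is a $q$-K\"ahler class. By Lemma \ref{surface}(1), $\int_{\Sigma'}\theta''=a\cdot b+O(\ve)$, and we fix $\ve$ so that this is negative. Then $-\theta''|_{\Sigma'}$ contains a positive volume form. Let $\kappa$ be a K\"ahler form on $V$, and put
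$$\theta=\varpi^*\theta''-\ve'\kappa^q,\qquad\ve'>0 .$$
For small $\ve'$, the class $\theta|_{Z_+}$ is still $q$-K\"ahler. The class $-\theta|_{Z_-}$ contains the sum of $\ve'\kappa^q$ and the pull-back of a positive volume form on $\Sigma'$, and this sum is transverse. By Proposition \ref{criterion}, $X^t$ is $p$-K\"ahler.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main-structure}]
The centers used to construct $V'$ and $V$ are smooth over $\mc T$ and defined over $\Q$. So the triples $(V,Z_+,Z_-)$ form a smooth projective family over $\mc T$. Carry out the construction of Subsection \ref{small} on its total space. In the charts \eqref{chart}, the coordinates of $\mc T$ can be included among the coordinates $v$. Hence the result is a smooth proper morphism to $\mc T$, defined over $\Q$, with fibers $X^t$.

Each $V$ is rational, and $X^t$ is birational to a generically smooth quadric bundle over $V$ with the section $(1:0:0:0)$. So $X^t$ is rational. Pull the family back to the curve $B$ of Subsection \ref{base}, and put $X_\tau=X^{t(\tau)}$. Proposition \ref{dichotomy} gives (2) and (3).
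\end{proof}

\subsection{Consequences and remaining cases}

\begin{proof}[Proof of Corollary \ref{galois}]
Choose a small rational $\ve>0$ such that $1-4\ve$ is not a square in $\Q$. Being positive, it is not a square in $\Q(\ii)$ either. The two roots $\tau_0,\tau_1$ of $\tau^2-\tau+\ve$ are then conjugate over $\Q(\ii)$, and they are close to $0$ and $1$ respectively. Take the pairs $X_{\tau_0},X_{\tau_1}$ and $(M_{\tau_1},\fa),(M_{\tau_0},\fa)$.
\end{proof}

The $p$-K\"ahler locus can moreover be made to separate any two disjoint compact sets.

\begin{corollary}
Let $3\le p\le n-4$, and let $K_0,K_1\subset\C$ be disjoint compact sets. There is a smooth proper algebraic family of Moishezon $n$-folds, over a Zariski open subset of $\C$ containing $K_0\cup K_1$, whose fibers are $p$-K\"ahler over $K_0$ and not $p$-K\"ahler over $K_1$.
\end{corollary}

\begin{proof}
By Runge's theorem there is a rational function $f$ which maps $K_0$ and $K_1$ into the discs around $0$ and $1$ of Theorem \ref{main-structure}. Pull back $\mc X$ to $f^{-1}(B)\cap\C$.
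\end{proof}

\begin{remark}
\emph{The change of positivity is invisible to algebraic cycles. All fibers over transcendental values of $\tau$ are conjugate under $\mathrm{Aut}(\C/\Q(\ii))$, so their subvarieties correspond, with the same intersection numbers. Transcendental values occur in both discs. For example, if $\tau$ is transcendental and close to $1$, then $\fb$ has positive degree on every $(n-p)$-dimensional subvariety of $M_\tau$, although it pairs negatively with a smooth closed strongly positive form. This is why the argument of \cite{DP}, which rests on a numerical criterion and on the countability of the components of cycle spaces, cannot extend to intermediate degrees.}
\end{remark}

Theorem \ref{main-class} settles the problem for classes in every degree. For the existence of a $p$-K\"ahler structure, our method does not reach the following cases.

\begin{question}
Let $2\le p\le n-2$ with $p\in\{2,n-3,n-2\}$. In a smooth family of Moishezon $n$-folds over a connected manifold, is the $p$-K\"ahler locus either empty or dense?
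\end{question}

\appendix
\section{Proof of Lemma \ref{net}}\label{app}

The bundle $\mc O(2,k)$ is very ample, and $(2h+k\om)^3=12k$. By Bertini's theorem, three general sections meet transversally in $12k$ points, none of which lies on the divisor complementary to $\C^2\times\C$. The sections generate the ideal of these points. So they define a morphism $\varphi:G\to\PP^2$ with $\varphi^*h=2h+k\om-E$, and $\varphi$ maps each exceptional plane isomorphically onto $\PP^2$.

The class $2h+(k+1)\om-E$ is the pull-back of an ample class under
$$(\varphi,w):G\longrightarrow\PP^2\times\PP^1 .$$
It suffices to show that this morphism contracts no curve, for then it is finite. A contracted irreducible curve cannot lie in an exceptional plane. So it is the strict transform of an irreducible curve $A\subset\PP^2\times\{w\}$. Evaluating the triple at $w$ gives three quadratic forms, and their restrictions to $A$ span a space of dimension at most one.

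For fixed $w$, evaluation is a linear surjection onto the space of triples of quadratic forms. We bound the codimension of the bad triples in this space.

If $A$ is not a line, the quadratic forms vanishing on $A$ form a space of dimension at most one. So the three forms are linearly dependent. This says that a $3\times6$ matrix has rank at most two, a condition of codimension four.

If $A$ is a given line, the condition says that a $3\times3$ matrix has rank at most one, which again has codimension four. Lines depend on two parameters, so the triples which are bad for some line have codimension at least two.

As $w$ depends on one parameter, the triples of sections for which some curve is contracted lie in a proper algebraic subset. \qed

\begin{thebibliography}{DGMS}

\bibitem[AA]{AA} L. Alessandrini, M. Andreatta, \emph{Closed transverse $(p,p)$-forms on compact complex manifolds}, Compositio Math. 61 (1987), 181--200.

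\bibitem[AB90]{AB90} L. Alessandrini, G. Bassanelli, \emph{Small deformations of a class of compact non-K\"ahler manifolds}, Proc. Amer. Math. Soc. 109 (1990), 1059--1062.

\bibitem[AB93]{AB93} L. Alessandrini, G. Bassanelli, \emph{Metric properties of manifolds bimeromorphic to compact K\"ahler spaces}, J. Differential Geom. 37 (1993), 95--121.

\bibitem[At]{At} M. F. Atiyah, \emph{On analytic surfaces with double points}, Proc. Roy. Soc. London Ser. A 247 (1958), 237--244.

\bibitem[BH]{BH} F. Babaee, J. Huh, \emph{A tropical approach to a generalized Hodge conjecture for positive currents}, Duke Math. J. 166 (2017), 2749--2813.

\bibitem[Ba]{Ba} G. Bassanelli, \emph{A cut-off theorem for plurisubharmonic currents}, Forum Math. 6 (1994), 567--595.

\bibitem[Be]{Be} H. Bellitir, \emph{Deformation stability of $p$-SKT and $p$-HS manifolds}, arXiv:1809.00186.

\bibitem[DELV]{DELV} O. Debarre, L. Ein, R. Lazarsfeld, C. Voisin, \emph{Pseudoeffective and nef classes on abelian varieties}, Compositio Math. 147 (2011), 1793--1818.

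\bibitem[DGMS]{DGMS} P. Deligne, P. Griffiths, J. Morgan, D. Sullivan, \emph{Real homotopy theory of K\"ahler manifolds}, Invent. Math. 29 (1975), 245--274.

\bibitem[De]{De} J.-P. Demailly, \emph{Complex analytic and differential geometry}, online book, 2012.

\bibitem[DP]{DP} J.-P. Demailly, M. P\u{a}un, \emph{Numerical characterization of the K\"ahler cone of a compact K\"ahler manifold}, Ann. of Math. 159 (2004), 1247--1274.

\bibitem[HL]{HL} R. Harvey, H. B. Lawson, \emph{An intrinsic characterization of K\"ahler manifolds}, Invent. Math. 74 (1983), 169--198.

\bibitem[Hi]{Hi} H. Hironaka, \emph{An example of a non-K\"ahlerian complex-analytic deformation of K\"ahlerian complex structures}, Ann. of Math. 75 (1962), 190--208.

\bibitem[KS]{KS} K. Kodaira, D. C. Spencer, \emph{On deformations of complex analytic structures, III. Stability theorems for complex structures}, Ann. of Math. 71 (1960), 43--76.

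\bibitem[LS]{LS} K. Liu, Y. Shen, \emph{Families of compact complex manifolds with a K\"ahler fibre}, arXiv:2612.03350.

\bibitem[Mo]{Mo} B. Moishezon, \emph{On $n$-dimensional compact varieties with $n$ algebraically independent meromorphic functions}, Amer. Math. Soc. Transl. Ser. 2, 63 (1967), 51--177.

\bibitem[RWZ]{RWZ} S. Rao, X. Wan, Q. Zhao, \emph{Power series proofs for local stabilities of K\"ahler and balanced structures with mild $\p\db$-lemma}, arXiv:1609.05637.

\bibitem[RWZ19]{RWZ19} S. Rao, X. Wan, Q. Zhao, \emph{On local stabilities of $p$-K\"ahler structures}, Compositio Math. 155 (2019), 455--483.

\bibitem[RZ]{RZ} S. Rao, R. Zhang, \emph{On extension of closed complex (basic) differential forms: (basic) Hodge numbers and (transversely) $p$-K\"ahler structures}, arXiv:2204.06870.

\bibitem[Su]{Su} D. Sullivan, \emph{Cycles for the dynamical study of foliated manifolds and complex manifolds}, Invent. Math. 36 (1976), 225--255.

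\end{thebibliography}

\end{document}
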